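\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Theory of the reduction of adatom mobility by substitutional Sb on Ag(111)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surfactant action of Sb on Ag(111) has been attributed to a slowing down of
Ag adatoms by repulsive substitutional Sb. We prove this slowing down for an
adatom hopping on a random surface alloy, and bound it explicitly at every
temperature and coverage, for any repulsive pair interaction of finite range.
The diffusion constant is suppressed by a factor that is exponential in the
coverage at low coverage, and exponential in the number of sites within range of
the interaction. The classical Hashin-Shtrikman bound cannot establish a
suppression by more than a factor of two. The proof rests on a new property of
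planar conductors: Hashin-Shtrikman bounds multiply over independent factors of
the conductivity. For continuous diffusion we obtain bounds on both sides, which
merge for soft interactions however large the total disorder.
\end{abstract}
\maketitle

Whether a metal film grows flat is decided on top of its islands. An atom that
lands there either descends the bounding step, or meets another atom and starts
a new layer. The first outcome gives two-dimensional (2D) growth, and the second
gives three-dimensional mounds. Surfactants are additives that favor the first.

The prototype among metals is Sb on Ag(111), where a fraction of a monolayer
induces 2D growth \cite{vdv92}. Oppo, Fiorentini and Scheffler \cite{ofs} found
from first principles that Sb occupies substitutional surface sites and weakens
the binding of Ag adatoms by about 0.4 eV. They proposed that this repulsion
lowers the adatom mobility and so raises the island density. Scanning tunneling
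microscopy confirmed the lower mobility, and showed that it reduces the
additional barrier at steps \cite{vrij}. The diffusion barrier inferred from
island densities appears to be linear in the Sb coverage \cite{vdv98}.

The passage from a repulsion to a small diffusion constant is not automatic.
Repulsive centers obstruct the current, but they also crowd the adatoms into the
regions that conduct well, and the two effects cancel to first order. Growth
with repulsive impurities has been simulated \cite{liu}, and attractive
impurities have been modeled as traps \cite{kks}. Planar duality \cite{dual}
gives exact results for potentials that are statistically symmetric under a
change of sign, such as Gaussian fields or scatterers of both signs \cite{ddh}.
It has recently been applied to log-correlated potentials \cite{abk}. A dilute
repulsive alloy has no such symmetry. For scatterers of one sign there are
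perturbative and approximate renormalization schemes \cite{ddhl}. There are also
the Hashin-Shtrikman (HS) bounds \cite{hs} and their refinements by correlation
functions \cite{milton,torq}. As we show below, the HS bound never proves that
the diffusion constant has dropped to less than half its clean value.

In this Letter we prove an explicit exponential bound on the diffusion constant
which needs neither sign symmetry nor an expansion in coverage or interaction
strength. We first state it for an adatom hopping among the hollow sites of the
(111) surface. We then derive it from a product rule for HS bounds, which to our
knowledge is new, and examine its sharpness. Finally we insert the energies of
Ref.~\cite{ofs} and discuss the growth mode. The bounds are theorems about the
model defined next, whereas the conclusions on growth are scaling estimates.

The surface atoms form a triangular lattice of unit spacing. Its elementary
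triangles $x$ are the fcc and hcp sites, taken to be degenerate. Each allowed
site $y$ holds an immobile Sb atom ($n_y=1$) with probability $p$, independently
of the others. The allowed sites are either all surface sites, so that $p$ is
the coverage $\Theta$, or those of one $\sqrt3\times\sqrt3$ sublattice, so that
$p=3\Theta$ and no two Sb atoms are neighbors. In both cases all hollow sites are
equivalent by symmetry. The adatom energy is raised by
\[
V_x=\sum_y n_y\,v(|x-y|),
\]
where $v\ge0$ is finite, has finite range, and is otherwise arbitrary. We write
$\beta=1/k_BT$ and
\[
a_x=e^{-\beta V_x},\qquad w_y=e^{-\beta v(|x-y|)},\qquad
w_0=\min_y w_y,\qquad t=\frac{1-w_0}{1+w_0}.
\]
Sums and products of functions of $w_y$ do not depend on $x$.

The adatom hops between triangles that share an edge. The rates are positive,
obey detailed balance, and follow a local rule with the symmetry of the lattice.
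If $\Gamma_0$ is the clean rate, we assume that
\begin{equation}
g_{xx'}\equiv a_x\frac{\Gamma_{x\to x'}}{\Gamma_0}\le\frac{2}{a_x^{-1}+a_{x'}^{-1}}.
\label{rates}
\end{equation}
Equality defines heat-bath rates. The inequality holds whenever Sb raises each
saddle point at least as much as it raises the two adjacent sites. Let $D$ be
the long-time diffusion constant and $D_0$ its clean value. {\it Our main result
is that, for every $p$, $T$ and $v$,}
\begin{equation}
D\le D_0\,e^{-\Lambda},\qquad
\Lambda=p(1-p)(1-pt)\sum_y\frac{(1-w_y)^2}{1+w_y}.
\label{main}
\end{equation}

The proof starts from the standard relation \cite{dfgw}
\begin{equation}
\frac{D}{D_0}=\frac{\sigma_{\rm net}}{Z},\qquad
Z=\av{a_x}=\prod_y\bar w_y,\qquad \bar w=1-p+pw,
\label{einstein}
\end{equation}
where angular brackets average over the alloy. Here $\sigma_{\rm net}$ is the
sheet conductivity of the honeycomb network with bond conductances
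$\sqrt3\,g_{xx'}$, which equals 1 on the clean surface. Its inverse is the least
mean dissipation per unit area among stationary, divergence-free flows of unit
mean current.

We compare the network with a continuous sheet that has conductivity $a_x$ in
triangle $x$, and effective conductivity $\sigma$. Threefold symmetry makes both
effective conductivities scalars. Suppose that a network flow sends currents
$I_1,I_2,I_3$, with zero sum, out of a triangle with outward edge normals
${\bf n}_i$. Assign to that triangle the constant current density
${\bf j}=\frac23\sum_iI_i{\bf n}_i$ (the lowest Raviart-Thomas element). Since
${\bf j}\cdot{\bf n}_i=I_i$, the resulting field is divergence-free and has the
same mean current. It dissipates $\sum_iI_i^2/(2\sqrt3\,a_x)$ in the triangle.
Each bond thus contributes $I^2(a_x^{-1}+a_{x'}^{-1})/(2\sqrt3)$, which by
Eq.~(\ref{rates}) is at most its network dissipation $I^2/(\sqrt3\,g_{xx'})$.
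Hence $\sigma_{\rm net}\le\sigma$, that is,
\begin{equation}
D\le D_c\equiv D_0\,\sigma/Z .
\label{compare}
\end{equation}
The quantity $D_c$ is the diffusion constant for continuous Brownian motion in
the same potential.

The HS bound for $a\le1$ reads $\sigma\le\av{a/(1+a)}/\av{1/(1+a)}$. Its right
side is always at least $Z/2$, which is the limitation mentioned above. To do
better we use the fact that $a$ is a product of independent factors.

Take a square $Q$. All conductivities on it will be bounded away from zero and
infinity. Let $C_1(a)$ and $C_2(a)$ be the conductances between its two pairs of
opposite sides, the remaining sides being insulated, and put
$\Phi(a)=\frac12\ln[C_1(a)C_2(a)]$. This functional increases with $a$, and
$\Phi(\lambda a)=\Phi(a)+\ln\lambda$ for constant $\lambda$. The stream function
of the first conduction problem for $a$ is a potential for the second problem
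for $1/a$. This gives Keller's identity $C_1(a)C_2(1/a)=1$ \cite{dual}, and so
\begin{equation}
\Phi(1/a)=-\Phi(a).
\label{dual}
\end{equation}
For a stationary ergodic medium with scalar effective conductivity, $\av{\Phi(a)}$
tends to $\ln\sigma$ as $Q$ grows \cite{jko}.

We first prove a deterministic inequality. Let $C$ be either conductance and let
$b$ be an arbitrary background conductivity. Let ${\bf e}$ be the gradient of
the potential in that background at unit voltage. For a function $\tau$ on $Q$,
define the dissipation-weighted average
$P(\tau)=C(b)^{-1}\int_Q\tau\,b\,|{\bf e}|^2$. {\it For every function $m\le1$,
with $\tau=(1-m)/(1+m)$,}
\begin{equation}
\ln\frac{C(bm)}{C(b/m)}\le-4\artanh P(\tau).
\label{lemma}
\end{equation}
The point is that the geometry of $b$ enters only through the probability
measure $P$.

To see this we use the resolvent representation of conductivity, in the form due
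to Eyre and Milton \cite{milton,em}. Give vector fields the scalar product
$({\bf A},{\bf B})=C(b)^{-1}\int_Q b\,{\bf A}\cdot{\bf B}$. Then ${\bf e}$ is a
unit vector. It is orthogonal to the closed space ${\cal E}$ of gradients of
functions that vanish on both electrodes. Let ${\cal J}$ be the orthogonal
complement of ${\bf e}$ and ${\cal E}$. Let $U$ be the self-adjoint operator
equal to $+1$ on ${\cal E}$, to $-1$ on ${\cal J}$, and to 0 on ${\bf e}$.

Let ${\bf E}$ be the potential gradient for the conductivity $bm$, and put
${\bf G}=m{\bf E}$ and $f=C(bm)/C(b)$. The boundary conditions give
${\bf E}-{\bf e}\in{\cal E}$, and current conservation gives
${\bf G}\perp{\cal E}$. It follows that $({\bf e},{\bf G})=({\bf E},{\bf G})=f$
and ${\bf G}-f{\bf e}\in{\cal J}$. The sum ${\bf S}={\bf E}+{\bf G}$ obeys
$\tau{\bf S}={\bf E}-{\bf G}$, so that
\[
U\tau{\bf S}={\bf S}-(1+f){\bf e},\qquad({\bf e},\tau{\bf S})=1-f .
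\]
Since $\|U\tau\|<1$, we can solve for ${\bf S}$ and obtain
\begin{equation}
\frac{1-f}{1+f}=\big({\bf e},\tau(1-U\tau)^{-1}{\bf e}\big).
\label{resolvent}
\end{equation}
This identity does not depend on the sign of $\tau$, and replacing $m$ by $1/m$
simply reverses that sign.

Now use $\tau\ge0$ to define $\psi=\tau^{1/2}{\bf e}$ and the self-adjoint
operator $K=\tau^{1/2}U\tau^{1/2}$, with $\|K\|<1$. Set
$s_\pm=(\psi,(1\mp K)^{-1}\psi)\ge0$. Equation (\ref{resolvent}), applied to $m$
and to $1/m$, shows that $s_\pm<1$ and that
\[
\ln\frac{C(bm)}{C(b)}=-2\artanh s_+,\qquad
\ln\frac{C(b/m)}{C(b)}=2\artanh s_- .
\]
The terms odd in $K$ cancel in the sum:
\[
\tfrac12(s_++s_-)=\big(\psi,(1-K^2)^{-1}\psi\big)\ge(\psi,\psi)=P(\tau).
\]
As $\artanh$ is increasing and convex on $[0,1)$, Eq.~(\ref{lemma}) follows.

We can now state the product rule. Let $m_1,\dots,m_N$ be independent random
fields on $Q$. Suppose that there are nonrandom positive functions $c_j$ and
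numbers $\gamma_j$ such that, at every point,
\begin{equation}
\Big\langle\frac{c_j-m_j}{c_j+m_j}\Big\rangle=\gamma_j .
\label{gamma}
\end{equation}
Put $q_j=(1+\gamma_j)/(1-\gamma_j)$ and $h_j=c_j/q_j$. {\it Then}
\begin{equation}
\begin{aligned}
\Big\langle\Phi\Big(\prod_jm_j\Big)\Big\rangle&\le\ln\sup_Q\prod_jh_j
&&\text{\it if $m_j\le c_j$ for all $j$,}\\
\Big\langle\Phi\Big(\prod_jm_j\Big)\Big\rangle&\ge\ln\inf_Q\prod_jh_j
&&\text{\it if $m_j\ge c_j$ for all $j$.}
\end{aligned}
\label{product}
\end{equation}
For a stationary factor, with $c_j$ its largest or smallest value,
$h_j=\av{(m_j+c_j)^{-1}}^{-1}-c_j$ is exactly its upper or lower HS bound. The
HS bounds of independent factors therefore multiply.

For the first line, let $X_j=m_j/h_j=q_jm_j/c_j$, and let $b$ be any background
independent of $m_j$. Apply Eq.~(\ref{lemma}) to $m=m_j/c_j$ in both directions.
The measure $P$ depends only on $b$, so Eq.~(\ref{gamma}) gives
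$\av{P(\tau)}=\gamma_j$. By Jensen's inequality,
\[
\av{\Phi(bX_j)}-\av{\Phi(b/X_j)}\le2\ln q_j-4\artanh\gamma_j=0 .
\]
We invert the factors one at a time, as in Lindeberg's replacement method
\cite{lind}, taking $b=\prod_{i<j}X_i^{-1}\prod_{i>j}X_i$ at step $j$. With
$X=\prod_jX_j$, the $N$ inequalities combine to
$\av{\Phi(X)}\le\av{\Phi(1/X)}$. By Eq.~(\ref{dual}) this means
$\av{\Phi(X)}\le0$. The first line follows because
$\prod_jm_j\le X\sup_Q\prod_jh_j$. The second line is the first applied to
$1/m_j$ and $1/c_j$, together with Eq.~(\ref{dual}).

In the alloy each allowed site supplies one factor, equal to $w=w_y$ with
probability $p$ and to 1 otherwise. Only finitely many factors differ from 1 on
$Q$. For given $\gamma$, Eq.~(\ref{gamma}) becomes
\begin{equation}
(1-p)\frac{c-1}{c+1}+p\,\frac{c-w}{c+w}=\gamma .
\label{cw}
\end{equation}
The left side increases from $-1$ to 1 as $c$ runs over $(0,\infty)$, so there is
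a unique root $c(w)$. With $\tilde w=p+(1-p)w$, the corresponding $h=c/q$
satisfies
\begin{equation}
h=\frac{w+c\bar w}{c+\tilde w},\qquad
\bar w-h=\frac{p(1-p)(1-w)^2}{c+\tilde w}.
\label{hw}
\end{equation}
In particular $h=1$ outside the range of the interaction, and $\prod_yh(w_y)$ is
the same in every triangle.

Choose $\gamma=pt$. At $c=1$ the left side of Eq.~(\ref{cw}) is
$p(1-w)/(1+w)\le\gamma$. Hence $c\ge1$, and the first line of
Eq.~(\ref{product}) applies. Letting $Q$ grow and using
Eqs.~(\ref{einstein}) and (\ref{compare}), we find
\begin{equation}
\frac{D}{D_0}\le\frac{D_c}{D_0}\le\prod_y\frac{h(w_y)}{\bar w_y}.
\label{full}
\end{equation}
To make this explicit, note that $c=qh\le q\bar w$ by Eq.~(\ref{hw}), and that
\[
(1-pt)\,\bar w\,(q\bar w+\tilde w)\le1+w\qquad(0\le w\le1).
\]
Indeed, the left side is convex in $w$. It equals 2 at $w=1$, and it equals
$(1-p)(1+pt-2p^2t)\le1$ at $w=0$. Therefore
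\[
-\ln\frac{h}{\bar w}\ge1-\frac{h}{\bar w}
=\frac{p(1-p)(1-w)^2}{\bar w(c+\tilde w)}
\ge p(1-p)(1-pt)\frac{(1-w)^2}{1+w}.
\]
Summing over $y$ proves Eq.~(\ref{main}).

Equation (\ref{full}) takes a closed form when $v$ has one value on $M$ allowed
sites and vanishes beyond them. Then $c=1$ on those sites, and
\begin{equation}
\frac{D}{D_0}\le\left[\frac{1-pt}{(1+pt)(1-p+pw_0)}\right]^M .
\label{flat}
\end{equation}
For complete site blocking, $w_0\to0$, the right side is $(1+p)^{-M}$.

We next ask how sharp these bounds are. Choose $\gamma=-(1-p)t$ in
Eq.~(\ref{cw}). Evaluating the left side at $c=w_0$ and at $c=w$ shows that
$w_0\le c\le w$, so the second line of Eq.~(\ref{product}) applies. By
Eq.~(\ref{hw}),
\[
\ln\frac{\bar w}{h}\le\frac{\bar w}{h}-1
=\frac{p(1-p)(1-w)^2}{w+c\bar w}\le\frac{p(1-p)(1-w)^2}{w(1+w_0)} .
\]
We have $(1+w)/w\le(1+w_0)/w_0$ and $1-pt\ge1-t\ge w_0$. Summation then gives
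\begin{equation}
\Lambda\le\ln\frac{D_0}{D_c}\le e^{2\beta v_{\max}}\Lambda .
\label{twosided}
\end{equation}
For continuous diffusion, $\Lambda$ is thus asymptotically exact when each single
impurity is soft, $\beta v_{\max}\to0$. This holds uniformly in coverage and
range, even if the fluctuations of $V$ far exceed $k_BT$ and $\Lambda$ is
arbitrarily large.

For hopping with heat-bath rates, the flow of the clean lattice is a trial flow.
It gives the familiar harmonic-mean bound $\sigma_{\rm net}\ge1/\av{1/a}$, and
hence $\ln(D_0/D)\le p(1-p)\sum_y(1-w_y)^2/w_y$. Together with
Eq.~(\ref{main}), this confines $\ln(D_0/D)$ between two constant multiples of
$p(1-p)$. It also shows that disorder is essential: a complete
$\sqrt3\times\sqrt3$ alloy ($p=1$) shifts all sites equally and, with these
rates, does not slow the adatom at all.

The product rule also covers impurities placed at Poisson points of density
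$\rho$ in the plane. Split them into $N$ independent sets, with potentials $V_j$,
and take $m_j=\max(\epsilon,e^{-\beta V_j})$ and $c_j=1$. Then $a\le\prod_jm_j$.
As $N\to\infty$ and then $\epsilon\to0$, $N\gamma_j$ tends to
$\rho\int\tanh(\beta v/2)\,d^2r$, so that
\[
\sigma\le\exp\Big[-2\rho\int\tanh(\beta v/2)\,d^2r\Big].
\]
For overlapping impenetrable discs that leave an area fraction $\phi$ free, this
reads $\sigma\le\phi^2$. The differential effective-medium formula \cite{torq} is
therefore a rigorous bound for this medium. It agrees with Maxwell's exact dilute
limit, so the coefficient 2 in the exponent cannot be increased.

At low temperature $\Lambda$ saturates, and Dykhne's symmetry argument
\cite{dual} supplies a useful complement. Tile the allowed sites with blocks $B$
of $n$ sites, where $(1-p)^n\le\frac12$, and let
$u_B(x)=\min_{y\in B}v(|x-y|)$. Each block contains Sb with probability at least
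$\frac12$. We may therefore arrange that $V\ge\sum_B\chi_Bu_B$, with independent
$\chi_B$ equal to 0 or 1 with equal probability. The field
$X=\exp[-\beta\sum_B(\chi_B-\frac12)u_B]$ has the same law as $1/X$, so
$\av{\Phi(X)}=0$. If $M$ allowed sites lie within range, then $Z\ge(1-p)^M$, and
we obtain
\begin{equation}
\frac{D}{D_0}\le(1-p)^{-M}e^{-\beta\Delta},\qquad
\Delta=\tfrac12\inf_x\sum_Bu_B(x).
\label{arrh}
\end{equation}
The low-temperature activation energy thus rises by at least $\Delta$.

We now turn to Sb on Ag(111). For the $2\times2$ alloy, Table III of
Ref.~\cite{ofs} gives energy shifts of 0.42 eV at the ``near'' site and 0.39 eV
at the ``far'' site. The surface consists of four $2\times2$ sublattices. A given
fcc site is near for three of them and far for the fourth. If the interaction is
additive, its sum over all surface sites is therefore
\[
J=3\times0.42\ {\rm eV}+0.39\ {\rm eV}=1.65\ {\rm eV}.
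\]
These data do not fix the range. Table~\ref{tab1} evaluates Eq.~(\ref{flat}) with
$J$ spread evenly over two, three and six neighbor shells. At $\Theta=0.2$ the
guaranteed slowing down at room temperature lies between a factor of about 3 and
a factor of about 37.

One consequence does not depend on the range. A rotation about a hollow site
permutes the three $\sqrt3\times\sqrt3$ sublattices, so each carries $J/3$. For
Sb distributed at random on one of them with $1/6\le\Theta<1/3$, we may take
$n=1$ in Eq.~(\ref{arrh}). The activation energy then rises by at least
$J/6=0.275$ eV.

The growth mode depends also on the rate of descent from an island. Suppose that
Sb shifts the saddle point for descent as much as it shifts the edge site, so
that the rate $k$ of descent from that site is unchanged. In the limit of a
strong edge barrier the adatom equilibrates before it leaves, and it escapes at
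the rate
\[
k\sum_{x\in{\rm edge}}a_x\Big/\sum_{x\in{\rm island}}a_x .
\]
On a large compact island the mean of $a_x$ over all sites tends to $Z$. Its mean
over the edge is asymptotically at least $Z$, because the absence of Sb beyond
the edge can only increase $a_x$. The effective descent rate $\nu'$ is therefore
not reduced. The Ehrlich-Schwoebel length $\ell_{\rm ES}\propto D/\nu'$ then
shrinks at least by the factor $e^{-\Lambda}$.

In nucleation theory with stable dimers and flux $F$, the island density scales
as $(F/D)^{1/3}$ \cite{ven}. Growth becomes 2D when $\ell_{\rm ES}$ falls to about
the island spacing \cite{tdt,kpm}. If the islands are large enough for $D$ to
describe the motion between them, Sb raises their density at least by
$e^{\Lambda/3}$. It lowers the ratio of $\ell_{\rm ES}$ to their spacing at least
by $e^{-5\Lambda/6}$.

These conclusions agree in form with experiment. An exponent proportional to
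$\Theta$ appears, at fixed temperature, as a barrier linear in coverage
\cite{vdv98}. A fall of $D$ without a fall of $\nu'$ is a reduction of the
additional edge barrier \cite{vrij}. We do not claim to reproduce the measured
magnitudes. For $\beta v_{\max}\gg1$ the true slowing down can far exceed
Eq.~(\ref{main}). The model also leaves out Sb mobility, Sb-Sb correlations other
than confinement to a sublattice, and nonadditive interactions.

In summary, the mobility reduction proposed in Ref.~\cite{ofs} holds for every
repulsive finite-range interaction in a random substitutional alloy with rates
obeying Eq.~(\ref{rates}). It obeys the explicit exponential bound of
Eq.~(\ref{main}), whose exponent is asymptotically exact for continuous diffusion
among soft impurities. The bound follows from the multiplication of HS bounds
over independent factors, a rule which applies to any planar random conductor.

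\begin{table}
\begin{tabular}{l|ccc}
 & $\Theta=0.05$ & $\Theta=0.1$ & $\Theta=0.2$\\
\hline
$M=6$  & 0.75 & 0.57 & 0.34\\
$M=12$ & 0.57 & 0.33 & 0.12\\
$M=27$ & 0.38 & 0.15 & 0.027\\
\end{tabular}
\caption{Upper bounds on $D/D_0$ at 300 K from Eq.~(\ref{flat}), rounded upward,
for $p=\Theta$ and an interaction $J/M$ on $M$ sites, with $J=1.65$ eV. The flat
profiles are illustrative and match only the sum $J$. The HS bound is at least
0.5 for every entry.}
\label{tab1}
\end{table}

\end{document}
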